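# Discreteness of transmission eigenvalues for contrasts that change sign on the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the interior transmission eigenvalue problem for an isotropic inclusion. The known discreteness theorems require the contrast to keep its sign near the boundary. We remove this requirement for the two generic ways in which a piecewise smooth contrast changes sign on a smooth boundary: through a simple zero, and through a jump across an interface. In the first case, the transmission eigenvalues are discrete in every dimension. In the second case, they are discrete in the plane for all angles and all values of the indices. In higher dimensions this holds under an explicit inequality, and with no inequality for eigenfunctions of finite energy. In all cases the non-scattering frequencies are discrete. The proofs use diffeomorphisms that slide along the boundary, and reflections.

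## 1 Introduction

The justification of several sampling methods in inverse scattering excludes the frequencies known as transmission eigenvalues. These are also the only frequencies at which an inclusion can be invisible to some incident wave [4]. It is therefore important to know that they form a discrete set. This has been proved when the inclusion is, along its boundary, either everywhere slower or everywhere faster than the background. What happens when the contrast changes sign on the boundary is a long-standing question, and we refer to [4, 5, 6] for surveys. Our goal is to prove discreteness in this situation.

We start with the setting. Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with connected exterior. Let $q\in L^\infty(\Omega,\mathbb R)$ have a positive lower bound, and set $q=1$ outside $\Omega$. The function $m:=q-1$ is the contrast. Given an incident field $u_i$ with $\Delta u_i+k^2u_i=0$ near $\overline\Omega$, the scattered field is the outgoing solution of $\Delta u_s+k^2qu_s=-k^2mu_i$ in $\mathbb R^d$. As in [8], $\mathscr S_{\rm NS}$ is the set of $k>0$ for which some non-zero $u_i$ gives $u_s=0$ outside $\Omega$.

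**Definition 1.1.** A number $k\in\mathbb C\setminus\{0\}$ is a transmission eigenvalue if there is a non-zero pair $(u,v)\in L^2(\Omega)\times L^2(\Omega)$ such that
$$\Delta u+k^2qu=0,\qquad \Delta v+k^2v=0\quad\text{in }\Omega,\qquad u-v\in H^2_0(\Omega).\tag{1.1}$$
We write $\mathscr S_{\rm TE}$ for the set of these numbers, and $\mathscr S^1_{\rm TE}$ for the subset where the pair can be taken in $H^1(\Omega)\times H^1(\Omega)$.

Taking $(u,v)=(u_i+u_s,u_i)$ shows that $\mathscr S_{\rm NS}\subset\mathscr S^1_{\rm TE}\subset\mathscr S_{\rm TE}$.

Discreteness was first obtained for contrasts of one sign in $\Omega$ [10, 17]. Sylvester [18] showed that it suffices to have $m\ge c>0$, or $m\le-c<0$, near $\partial\Omega$. The recent survey [6] records this as the state of the art. Related results, some of which allow anisotropy or a contrast that degenerates at the boundary, are in [3, 13, 15, 16]. None of them lets $m$ change sign along a component of $\partial\Omega$ in (1.1). Chesnel [7] computed the singularities created by a jump of sign on the boundary in the plane, and showed that the Fredholm property can then fail. The same phenomenon for a contrast in the principal part is studied in [1].

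**Definition 1.2.** The inclusion is admissible if each $x_0\in\partial\Omega$ is of one of the following types.

- **(S)** For some $c>0$, we have $m\ge c$ near $x_0$ in $\Omega$, or $m\le-c$ near $x_0$ in $\Omega$.
- **(Z)** Near $x_0$, the boundary is $C^3$ and $m$ is $C^1$ up to the boundary. Moreover $m(x_0)=0$, and the tangential gradient of $m$ at $x_0$ is not zero.
- **(J)** Near $x_0$, the boundary is $C^2$, and a $C^2$ hypersurface through $x_0$, transversal to $\partial\Omega$, cuts $\Omega$ into two parts. On each part $m$ is Lipschitz, and the two limits at $x_0$ satisfy $m_+>0>m_-$.

No further assumption is made inside $\Omega$. The points of types (Z) and (J) form disjoint compact sets $Z$ and $J$. The set $J$ is a submanifold of codimension two, hence finite if $d=2$. At a point of $J$, let $\alpha\in(0,\pi)$ be the opening of the part where $m>0$, and let $\beta=\pi-\alpha$. We will use the condition
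$$\frac{\beta-\sin\alpha}{\alpha+\sin\alpha}<\frac{m_+}{|m_-|}<\frac{\beta+\sin\alpha}{\alpha-\sin\alpha},\tag{1.2}$$
whose thresholds go back to the computation of singularities in [7].

**Theorem 1.3.** *Assume that the inclusion is admissible.*

*(i) If $d=2$, or if (1.2) holds at every point of $J$ (in particular if $J=\emptyset$), then $\mathscr S_{\rm TE}$ has no accumulation point in $\mathbb C$, and the eigenspaces have finite dimension.*

*(ii) In all cases, the same is true of $\mathscr S^1_{\rm TE}$ and of the eigenspaces in $H^1(\Omega)\times H^1(\Omega)$. In particular, $\mathscr S_{\rm NS}$ has no finite accumulation point.*

**Remark 1.4.** We make no claim about degenerate zeros of $m|_{\partial\Omega}$, about sign changes at corners of $\Omega$, or about eigenfunctions outside $H^1$ when $d\ge3$ and (1.2) fails.

Chesnel, Haddar, Li and Xiao [8] build non-scattering inclusions by transporting solutions of the Helmholtz equation, either by reflections or, following [11], by diffeomorphisms that fix the boundary. Reflections and diffeomorphisms also appear in our proofs, where they serve to exclude eigenfunctions. In Section 2 we treat two materials in a half-space. Reflections in the bisectors of the two wedges split every solution into two parts, on which the contrast acts with opposite signs. Reflections play a similar role in the T-coercivity method [2]. When (1.2) fails, we use instead the Rellich identities attached to translations and rotations, in the weighted spaces of Kondratiev [12]. In Section 3 we prove the theorem. Near $Z$, we transport the eigenfunction by diffeomorphisms that slide along $\partial\Omega$ and differentiate. This gives a positive commutator, in the spirit of Mourre's virial theorem [14].

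*Note.* We set $\kappa=k^2$ and $w=(u-v)/\kappa$. Then (1.1) reads $L_\kappa(w,v)=0$, where
$$L_\kappa(w,v):=\big((\Delta+\kappa q)w+mv,\ (\Delta+\kappa)v\big).$$
The $L^2$ norm is $\|\cdot\|$. For an open set $O$, a weight $\omega$, a number $\tau>0$ and $j=1,2$, we put
$$\|\varphi\|_{j,\tau,\omega}=\sum_{i=0}^j\tau^{j-i}\|\omega\nabla^i\varphi\|,\qquad \|g\|_{-j,\tau,\omega}=\sup_{\varphi\in C_c^\infty(O)}\frac{|\langle g,\varphi\rangle|}{\|\varphi\|_{j,\tau,1/\omega}},$$
$$\|(w,v)\|_{\tau,\omega}=\|w\|_{2,\tau,\omega}+\|\omega v\|,\qquad [(f,g)]_{\tau,\omega}=\|\omega f\|+\|g\|_{-2,\tau,\omega}.$$
The completion of $C_c^\infty(O)^2$ for $\|\cdot\|_{\tau,\omega}$ is $\mathcal X_\omega(O)$, so that $\mathcal X_1=H^2_0\times L^2$. If $Q$ is bounded and has a positive lower bound, then
$$\|\varphi\|_{2,\tau,1}\le C\|(\Delta-\tau^2Q)\varphi\|\qquad\text{for }\varphi\in H^2_0(O).\tag{1.3}$$
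This follows by multiplying by $\overline\varphi$ and using $\|\nabla^2\varphi\|=\|\Delta\varphi\|$.

## 2 The case of two materials in a half-space

Let $H=\{x\in\mathbb R^d\,|\,x_2>0\}$. Write $x=(r\cos\theta,r\sin\theta,x'')$ with $\theta\in(0,\pi)$, and set
$$H_+=\{\theta<\alpha\},\qquad \Sigma=\{\theta=\alpha\},\qquad H_-=\{\theta>\alpha\}.$$
Let $M=m_\pm$ in $H_\pm$, where $m_+>0>m_->-1$, and let $L^H_\kappa$ be the operator $L_\kappa$ in $H$ with $m=M$. We look for weights $\omega=r^{-\gamma}$ such that
$$\|U\|_{\tau,\omega}\le C\,[L^H_{-\tau^2}U]_{\tau,\omega}\qquad\text{for all }\tau>0,\ U\in\mathcal X_\omega(H).\tag{2.1}$$
By dilation it is enough to take $\tau=1$. For $t\in[0,1]$, put $Q_t=1+tM$ and
$$\mathcal M_t(w,v)=\big((\Delta-Q_t)w+Mv,\ (\Delta-1)v\big),$$
so that $\mathcal M_1=L^H_{-1}$.

For any weight depending only on $r$, the Poincaré inequality in $\theta$ gives
$$\|\omega\varphi/r\|\le\|\omega\nabla\varphi\|\qquad\text{if }\varphi=0\text{ on }\partial H.\tag{2.2}$$
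We will use two consequences, for $\omega=r^{-\gamma}$. First, by cutting off near $r=0$, a pair in $H_0^2\times L^2$ with bounded support and finite weighted norm belongs to $\mathcal X_\omega$. Second, on bounded sets, lowering the order of a weighted norm by one is a compact embedding. Indeed, Rellich's theorem applies away from $r=0$, and (2.2) gains a factor $r$ near $r=0$. Negative orders follow by duality.

### 2.1 Contrasts for which solutions can be split by reflections

Let $\mathcal H_t=\{h\in L^2(H)\,|\,\Delta h=Q_th\}$. Let $G_t$ be the inverse of $-\Delta+Q_t$ in $H$ with Dirichlet condition. It is bounded, self-adjoint and non-negative on $L^2(H)$. By the resolvent identity, $E_t:=I-tG_tM$ has inverse $I+tG_0M$, and it maps $\mathcal H_0$ onto $\mathcal H_t$. The form
$$B_t(h,h')=\int_HMh\,\overline{E_th'}$$
is Hermitian on $\mathcal H_0$. The formulas for $E_t$ and $E_t^{-1}$ give
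$$\int_HM|E_th|^2\le B_t(h,h)\le\int_HM|h|^2.\tag{2.3}$$

**Lemma 2.1.** *Suppose that $\sup_{\|h'\|=1}|B_t(h,h')|\ge c\|h\|$ on $\mathcal H_0$, with $c>0$. Then $\|U\|_{1,1}\le C[\mathcal M_tU]_{1,1}$ on $\mathcal X_1(H)$. This estimate also holds if $M$ is replaced by one of the constants $m_\pm$.*

*Proof.* Let $\mathcal M_t(w,v)=(f,g)$. By (1.3) and the Riesz theorem, there is $v_g\in L^2(H)$ with $(\Delta-1)v_g=g$ and $\|v_g\|\le C\|g\|_{-2,1,1}$. Then $v-v_g\in\mathcal H_0$. Since $w\in H^2_0(H)$, the function $(\Delta-Q_t)w$ is orthogonal to $\mathcal H_t$. Hence
$$B_t(v-v_g,h')=\int_H(f-Mv_g)\overline{E_th'}\qquad\text{for all }h'\in\mathcal H_0.$$
This bounds $v$, and then (1.3) bounds $w$. For constant $M$, the hypothesis follows from (2.3). ∎

We call a function odd in $H_+$ if it changes sign there under $\theta\mapsto\alpha-\theta$. We call it odd in $H_-$ if it changes sign there under $\theta\mapsto\pi+\alpha-\theta$. Set
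$$\mathcal N=\{h\in\mathcal H_0\,|\,h\text{ is odd in }H_+\},\qquad \mathcal P_t=\{h\in\mathcal H_t\,|\,h\text{ is odd in }H_-\}.$$

**Lemma 2.2.** *Let $h\in\mathcal H_t$. Then $r\nabla h$ is square integrable on $\{\varepsilon<\theta<\pi-\varepsilon\}$ for every $\varepsilon>0$. If $h$ is odd in $H_+$, then*
$$(\beta+\sin\alpha)\int_{H_+}|h|^2\le(\alpha-\sin\alpha)\int_{H_-}|h|^2.$$
*If $h$ is odd in $H_-$, the same holds with $(H_+,\alpha)$ and $(H_-,\beta)$ exchanged.*

*Proof.* Let $0\le\eta\in C_c^\infty(0,\pi)$. Choose cut-off functions $\chi_n\to1$, compactly supported in $\{r>0\}$, with $r|\nabla\chi_n|+r^2|\nabla^2\chi_n|\le C$. Since $Q_t\ge0$, we have Caccioppoli's inequality $\|\zeta\nabla h\|\le2\|h\nabla\zeta\|$ for $\zeta=r\eta(\theta)\chi_n$. This gives the first claim.

Define $N\ge0$ by $N(\theta)^2=\iint|h|^2r\,dr\,dx''$. Then $N\in H^1_{\rm loc}(0,\pi)$. Multiply $\Delta|h|^2\ge2|\nabla h|^2$ by $r^2\eta\chi_n$, integrate, and let $n\to\infty$. As $\Delta(r^2\eta)=\eta''+4\eta$, we obtain, in the sense of distributions,
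$$(N^2)''+4N^2\ge2\iint\big(|\partial_\theta h|^2+r^2|\partial_rh|^2\big)r\,dr\,dx''.$$
By Hardy's inequality, $\int r^3|\partial_rh|^2dr\ge\int r|h|^2dr$. The function $N_\varepsilon=(N^2+\varepsilon)^{1/2}$ satisfies $|N_\varepsilon'|^2\le\iint|\partial_\theta h|^2r\,dr\,dx''$. Therefore $N_\varepsilon N_\varepsilon''\ge-N^2\ge-N_\varepsilon^2$. Dividing by $N_\varepsilon$ and letting $\varepsilon\to0$ gives $N''+N\ge0$.

Suppose $h$ is odd in $H_+$. Then $N(\alpha/2)=0$, and $N$ is symmetric about $\alpha/2$ on $(0,\alpha)$. The comparison principle for $N''+N$ holds on intervals shorter than $\pi$. It shows that $N(\alpha/2+\phi)/\sin\phi$ is non-decreasing for $0<\phi<\pi-\alpha/2$. If $a$ is its value at $\phi=\alpha/2$, then
$$\int_{H_+}|h|^2\le a^2\int_{-\alpha/2}^{\alpha/2}\sin^2\phi\,d\phi=a^2\,\frac{\alpha-\sin\alpha}2,$$
$$\int_{H_-}|h|^2\ge a^2\int_{\alpha/2}^{\pi-\alpha/2}\sin^2\phi\,d\phi=a^2\,\frac{\beta+\sin\alpha}2.$$
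The other case is symmetric. ∎

**Lemma 2.3.** *We have $\mathcal H_0=\mathcal N+\mathcal P_0$.*

*Proof.* The bisectors $\theta_1=\alpha/2$ and $\theta_2=(\alpha+\pi)/2$ are perpendicular. In rotated coordinates, $\mathcal C=\{\theta_1<\theta<\theta_2\}$ is thus $\{y_1>0,\ y_2>0\}$. Let $h\in\mathcal H_0$, and let $\eta(\theta)$ be smooth, equal to $0$ near $\theta_1$ and to $1$ near $\theta_2$. By Lemma 2.2, $F=(\Delta-1)(\eta h)$ satisfies $r^2F\in L^2(\mathcal C)$.

If $\psi\in H^2(\mathbb R^d)$ is odd in $y_1$ and in $y_2$, two applications of Hardy's inequality give $\|\psi/(y_1y_2)\|\le4\|\partial_{y_1}\partial_{y_2}\psi\|$. By duality, the extension of $F$ that is odd in both variables defines an element $F^\sharp\in H^{-2}(\mathbb R^d)$. The function $\varphi=(1-\Delta)^{-1}F^\sharp\in L^2(\mathbb R^d)$ is odd in both variables. It solves $\Delta\varphi=\varphi$ near the two open faces of $\mathcal C$.

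In $\mathcal C$, put $h_-=\eta h+\varphi$ and $h_+=(1-\eta)h-\varphi$. These functions solve $\Delta h_\pm=h_\pm$, and they vanish at $\theta_1$ and at $\theta_2$ respectively. Odd reflection extends $h_-$ to $\{0<\theta<\theta_2\}$ and $h_+$ to $\{\theta_1<\theta<\pi\}$. The relation $h_-+h_+=h$ then extends both to $H$, with $h_-\in\mathcal N$ and $h_+\in\mathcal P_0$. ∎

**Proposition 2.4.** *Under (1.2), estimate (2.1) holds with $\omega=1$.*

*Proof.* By Lemma 2.2, (1.2) and (2.3), there is $c>0$, independent of $t$, such that
$$B_t(h,h)\le-c\|h\|^2\ \text{ on }\mathcal N,\qquad B_t(h,h)\ge c\|h\|^2\ \text{ on }E_t^{-1}\mathcal P_t.$$
For $h_-\in\mathcal N$ and $h_+\in E_t^{-1}\mathcal P_t$, it follows that
$$\operatorname{Re}B_t(h_++h_-,\,h_+-h_-)\ge c\big(\|h_+\|^2+\|h_-\|^2\big).\tag{2.4}$$
In view of Lemma 2.1, it remains to show that $\mathcal H_0=\mathcal N+E_1^{-1}\mathcal P_1$.

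Let $G'_t$ be the Dirichlet inverse of $-\Delta+Q_t$ in the wedge $\{0<\theta<\theta_2\}$. For $p\in\mathcal P_0$, define $\Pi_tp=p-tG'_tMp$ in this wedge, and extend it to $H$ by odd reflection across $\theta_2$. Since $M$ is constant in $H_-$, we have $\Pi_tp\in\mathcal P_t$. The operator $\Pi_t$ is norm continuous in $t$. It is uniformly bounded below, because $I-tG_t'M$ has inverse $I+tG_0'M$. By (2.4), the operators
$$\mathcal N\times\mathcal P_0\to\mathcal H_0,\qquad(h_-,p)\mapsto h_-+E_t^{-1}\Pi_tp,$$
are uniformly bounded below. For $t=0$ the operator is onto, by Lemma 2.3. By the method of continuity it is onto for $t=1$. ∎

### 2.2 Arbitrary contrasts

Set $\mu=m_+/(m_+-m_-)\in(0,1)$ and
$$\Lambda(z)=\mu\sin^2(\alpha z)+(1-\mu)\sin^2(\beta z)-\mu(1-\mu)\sin^2(\pi z)-z^2\sin^2\alpha.$$
The following lemma is proved in the Appendix.

**Lemma 2.5.** *Let $(\alpha,\mu)$ range over a compact subset of $(0,\pi)\times(0,1)$. There is $\gamma\in(1/2,1)$ such that $\Lambda$ has no zero with $1/2<\operatorname{Re}z\le\gamma$. For the parameters that violate (1.2), it has no zero with $0<\operatorname{Re}z\le\gamma$.*

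We fix such a $\gamma$, and we take $d=2$ until Proposition 2.8.

**Lemma 2.6.** *Let $U=(w,v)\in H^2_0(H)\times L^2(H)$ have bounded support, and let $L_0^HU=(f,g)$. If $U\in\mathcal X_{r^{-\gamma}}(H)$, then*
$$\|r^{-\gamma}\nabla^2w\|+\|r^{-\gamma}v\|\le C\Big(\|r^{-\gamma}f\|+\sup_{\varphi\in C_c^\infty(H)}\frac{|\langle g,\varphi\rangle|}{\|r^\gamma\nabla^2\varphi\|}\Big).\tag{2.5}$$
*Conversely, if (1.2) fails and the right-hand side is finite, then $U\in\mathcal X_{r^{-\gamma}}(H)$.*

*Proof.* Put $r=e^s$, $w=rW$, $v=r^{-1}V$, $f=r^{-1}F$ and $g=r^{-3}G$. By (2.2), the four terms of (2.5) are equivalent to the norms of $e^{-\gamma s}W$, $e^{-\gamma s}V$, $e^{-\gamma s}F$ and $e^{-\gamma s}G$ in $H^2_0$, $L^2$, $L^2$ and $H^{-2}$ of the strip $\mathbb R\times(0,\pi)$. The transform $\widehat V(z)=\int e^{-zs}V\,ds$ turns $L^H_0$ into
$$\mathcal L(z)(W,V)=\big(W''+(z+1)^2W+MV,\ V''+(z-1)^2V\big),$$
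which acts from $H^2_0\times L^2$ to $L^2\times H^{-2}$ on $(0,\pi)$.

The second equation determines $V$ up to two constants. The first is then solvable, and uniquely so, if and only if $\int(F-MV)\psi=0$ for all solutions of $\psi''+(z+1)^2\psi=0$. For $z\ne\pm1$, use the bases $e^{\pm i(z-1)\theta}$ and $e^{\pm i(z+1)\theta}$. With $I(\lambda)=\int_0^\pi Me^{i\lambda\theta}d\theta$, the resulting $2\times2$ determinant is
$$I(2z)I(-2z)-I(2)I(-2)=(m_+-m_-)^2\,\Lambda(z)/z^2.$$
So $\mathcal L(z)^{-1}$ is meromorphic for $|\operatorname{Re}z|<1$, with poles only at zeros of $\Lambda$.

In this strip, $\mathcal L(z)^{-1}$ is uniformly bounded for large $\xi=|\operatorname{Im}z|$, from the norm $[\cdot]_{\xi,1}$ to the norm $\|\cdot\|_{\xi,1}$. Indeed, replacing $(z\pm1)^2$ by $-\xi^2$ is a perturbation of size $O(1/\xi)$. After this replacement we argue as in Lemma 2.1, with the homogeneous solutions $\sqrt{2\xi}\,e^{-\xi\theta}$ and $\sqrt{2\xi}\,e^{-\xi(\pi-\theta)}$. Their Gram matrix with weight $M$ tends to $\operatorname{diag}(m_+,m_-)$, which is invertible. Plancherel's theorem on the line $\operatorname{Re}z=\gamma$ now gives (2.5).

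For the converse, note that the supports are bounded above in $s$. Hence $(\widehat W,\widehat V)$ is holomorphic for $\operatorname{Re}z<0$, with $L^2$ boundary values, and $(\widehat F,\widehat G)$ is holomorphic for $\operatorname{Re}z<\gamma$. The function $\mathcal L^{-1}(\widehat F,\widehat G)$ continues $(\widehat W,\widehat V)$ meromorphically. It has no pole on the imaginary axis, because it is square integrable there. By Lemma 2.5, $\mathcal L^{-1}$ has no pole with $0<\operatorname{Re}z\le\gamma$. So the norms of the continuation on the lines $\operatorname{Re}z=\gamma'$ are bounded uniformly for $-1/2\le\gamma'<\gamma$. The Paley–Wiener theorem gives $e^{-\gamma s}(W,V)\in H^2_0\times L^2$. ∎

We also need an estimate far from the origin. Let $\omega(r)>0$ satisfy $|\nabla^j\omega|\le C_0r^{-j}\omega$ for $j=1,2$. There are $R$ and $C$, depending on $\omega$ only through $C_0$, such that
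$$\|U\|_{1,\omega}\le C[\mathcal M_tU]_{1,\omega}\qquad\text{if }U\in\mathcal X_\omega(H)\text{ vanishes for }r<R.\tag{2.6}$$
To see this, write $1=\eta_++\eta_-+\eta_0$, with smooth functions of $\theta$ supported in $[0,\alpha)$, $(\alpha,\pi]$ and $(0,\pi)$ respectively. Lemma 2.1 with constant contrast applies to $\eta_\pm\omega U$. For large $R$, the pair $\eta_0\omega U$ is supported at distance at least $1$ from $\partial H$. We bound its second component by inverting $\Delta-1$ in $\mathbb R^2$, and its first component by (1.3). The commutators contribute $O(1/R)\|U\|_{1,\omega}$, which can be absorbed.

**Lemma 2.7.** *For every $t\in[0,1]$, the operator $\mathcal M_t$ is injective on $\mathcal X_{r^{-\gamma}}(H)$.*

*Proof.* Let $\mathcal M_tU=0$ with $U=(w,v)$. Cut $U$ off so that it vanishes for $r<R$, apply (2.6) with $\omega=(1+r/n)^{-1}$, and let $n\to\infty$. This gives $U\in H^2_0\times L^2$. Since $\gamma>1/2$, it follows with (2.2) that
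$$e:=(1+r^{-1})\big(|v|^2+|\nabla^2w|^2+(1+r^{-2})|\nabla w|^2+|w|^2\big)\in L^1(H).$$
Near $\partial H\setminus\{0\}$, the function $w$ solves $(\Delta-1)(\Delta-Q_t)w=0$, with constant coefficients and zero Cauchy data. By elliptic regularity it is smooth up to the boundary there. So is $v=-M^{-1}(\Delta-Q_t)w$, which is therefore smooth in $\overline H\setminus\{0\}$.

Put $u=v-tw$ and $a=u+v$. Then $(\Delta-1)w=-Mu$ and $(\Delta-1)a=tMu$. Let $X$ be one of the fields $(1,0)$ and $(-x_2,x_1)$, and set
$$P=\operatorname{Re}\big[(X\cdot\nabla\overline a)\nabla w+(X\cdot\nabla\overline w)\nabla a-(\nabla a\cdot\nabla\overline w+a\overline w)X\big].$$
The matrix $\nabla X$ is antisymmetric, so
$$\operatorname{div}P=\operatorname{Re}\big[(X\cdot\nabla\overline a)(\Delta-1)w+(X\cdot\nabla\overline w)(\Delta-1)a\big]=-M\,X\cdot\nabla|u|^2.$$
Moreover $P=0$ on $\partial H\setminus\{0\}$. Let $\chi(r)\ge0$ equal $1$ on $[2\varepsilon,1/\varepsilon]$ and vanish outside $[\varepsilon,2/\varepsilon]$, with $|\nabla^j\chi|\le Cr^{-j}$. With $\nu=(0,-1)$ and $\nu_\Sigma=(-\sin\alpha,\cos\alpha)$, integration by parts gives
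$$\int_{\partial H}\chi M|u|^2X\cdot\nu+(m_+-m_-)\int_\Sigma\chi|u|^2X\cdot\nu_\Sigma=\int_H\nabla\chi\cdot\big(P+M|u|^2X\big).$$
On the right, $\nabla v$ appears only multiplied by $\nabla w$, which vanishes on $\partial H$. We integrate these terms by parts once more to remove the derivative from $v$. The right-hand side is then bounded by $C\int_{\{r<2\varepsilon\}\cup\{r>1/\varepsilon\}}e$, which tends to zero with $\varepsilon$.

For $X=(1,0)$ the first integral vanishes, and we obtain $u=0$ on $\Sigma$. For $X=(-x_2,x_1)$ we have $M\,X\cdot\nu=-Mx_1<0$, and we then obtain $v=u=0$ on $\partial H\setminus\{0\}$. Extend $v$ to $\mathbb R^2$ as an odd function of $x_2$. Then $(\Delta-1)v\in H^{-2}(\mathbb R^2)$ is supported at the origin, so it is a multiple of the Dirac mass. Being odd, it is zero. Hence $v=0$, and $w=0$ by (1.3). ∎

**Proposition 2.8.** *For every $d\ge2$, estimate (2.1) holds with $\omega=r^{-\gamma}$.*

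*Proof.* First let $d=2$ and fix $t\in[0,1]$. Suppose that $\|U_n\|_{1,\omega}=1$ and $[\mathcal M_tU_n]_{1,\omega}\to0$. By Lemma 2.7, $U_n$ tends weakly to zero. Let $\chi(r)$ have bounded support and equal $1$ for $r\le R$. The expressions
$$L^H_0(\chi U_n)-\chi\mathcal M_tU_n\qquad\text{and}\qquad\mathcal M_t\big((1-\chi)U_n\big)-(1-\chi)\mathcal M_tU_n$$
contain only lower order terms with bounded support. By compactness they tend to zero. Then (2.5) and (2.2) give $\chi U_n\to0$, while (2.6) gives $(1-\chi)U_n\to0$. This is a contradiction. So $\mathcal M_t$ is bounded below, and uniformly so for $t\in[0,1]$ by continuity in $t$.

For $d\ge3$, take the Fourier transform in $x''$, with dual variable $\xi$, and set $\sigma^2=\tau^2+|\xi|^2$. After a dilation by $\sigma$, the operator $L^H_{-\tau^2}$ becomes $\mathcal M_t$ with $t=\tau^2/\sigma^2$. We square the planar estimate and integrate in $\xi$. ∎

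## 3 Discreteness for admissible inclusions

Let $J'$ be a union of connected components of $J$ such that (1.2) holds on $J\setminus J'$. The parameters $(\alpha,\mu)$ are continuous on $J'$, so Lemma 2.5 provides one $\gamma$ for all its points. Put $\omega=\operatorname{dist}(\cdot,J')^{-\gamma}$, or $\omega=1$ if $J'=\emptyset$.

Near a point of $Z$, flatten the boundary, choose a tangential coordinate field along which $m$ has positive derivative, and multiply it by a non-negative cut-off function. A finite sum of such fields is a field $X\in C^2_c(\mathbb R^d,\mathbb R^d)$ satisfying
$$X\text{ is tangent to }\partial\Omega,\qquad X\cdot\nabla m\ge0\ \text{ in }\Omega,\qquad X\cdot\nabla m>0\ \text{ on }Z.\tag{3.1}$$
It is supported in an open set $\mathcal V$ such that $\overline{\mathcal V}\cap J=\emptyset$ and $m$ is $C^1$ on $\overline\Omega\cap\overline{\mathcal V}$. Let $\mathcal Y$ be the space of pairs $(f,g)$ for which
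$$\|(f,g)\|_{\mathcal Y}=\|\omega f\|+\|f\|_{H^1(\Omega\cap\mathcal V)}+\|g\|_{-1,1,\omega}$$
is finite. Up to an equivalent norm, it is a Hilbert space. The additional derivative required of the data compensates for the loss of ellipticity on $Z$.

**Proposition 3.1.** *There are $\tau\ge1$ and $C$ such that $\|U\|_{\tau,\omega}\le C\|L_{-\tau^2}U\|_{\mathcal Y}$ for all $U\in\mathcal X_\omega(\Omega)$ with $L_{-\tau^2}U\in\mathcal Y$.*

The proof occupies §§3.1–3.3. Suppose the statement is false. Then for each $\tau=1,2,\dots$ there is $U=(w,v)$, depending on $\tau$, such that
$$(\Delta-\tau^2q)w+mv=f,\qquad(\Delta-\tau^2)v=g,\qquad\|U\|_{\tau,\omega}=1,\qquad\|(f,g)\|_{\mathcal Y}\le\tau^{-2}.\tag{3.2}$$
In particular $v$, $\nabla^2w$, $\tau\nabla w$ and $\tau^2w$ are bounded in $L^2(\Omega)$. We show that each $x_0\in\overline\Omega$ has a cut-off function $\chi$, equal to $1$ near $x_0$, with $\|\chi U\|_{\tau,\omega}\to0$ as $\tau\to\infty$. A partition of unity then contradicts (3.2).

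If the support of $\chi$ avoids $J$, the weight plays no role, and (1.3) gives
$$\|\chi w\|_{2,\tau,1}\le C\|\chi mv\|+O(1/\tau).\tag{3.3}$$
So for $x_0\notin J$ it is enough to prove that $\|\chi v\|\to0$.

### 3.1 Interior points and points where the contrast has a sign

This step is a local form of the estimates of [18]. If $\chi\in C_c^\infty(\Omega)$, then
$$(\Delta-\tau^2)(\chi v)=\chi g+2\operatorname{div}(v\nabla\chi)-v\Delta\chi$$
is bounded in $H^{-1}(\mathbb R^d)$. The Fourier transform gives $\|\chi v\|=O(1/\tau)$.

Now let $x_0$ be of type (S), and let $\chi$ be real with small support. Put $u=v-\tau^2w$, so that $(\Delta-\tau^2)w=f-mu$. Testing the equation for $v$ with $\chi^2\overline w$ gives $\int\chi^2mv\overline u\to0$. For $Q=1$ and $Q=q$, set
$$\mathcal E_Q=\tau^2\int_\Omega\chi^2\big(|\nabla w|^2+\tau^2Q|w|^2\big).$$
Multiplying the two forms of the equation for $w$ by $\tau^2\chi^2\overline w$, we find
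$$\tau^2\int\chi^2mu\overline w=\mathcal E_1+o(1),\qquad\tau^2\int\chi^2mv\overline w=\mathcal E_q+o(1).$$
Substituting $v=u+\tau^2w$, or $u=v-\tau^2w$, in $\int\chi^2mv\overline u$ yields
$$\int\chi^2m|u|^2+\mathcal E_1\to0,\qquad\int\chi^2m|v|^2-\mathcal E_q\to0.$$
If $m\ge c$ near $x_0$, the first limit shows that $\chi u$ and $\tau^2\chi w$ tend to zero, hence so does $\chi v$. If $m\le-c$, the second limit gives $\chi v\to0$.

### 3.2 Zeros of the contrast via diffeomorphisms

By §3.1, $v\to0$ in $L^2$ on compact subsets of $\overline\Omega\setminus(Z\cup J)$. Also $m$ is continuous near $Z$ and vanishes on $Z$. Hence $\|\chi mv\|\to0$ whenever the support of $\chi$ avoids $J$. With (3.3), this gives
$$mv,\quad\nabla^2w,\quad\tau\nabla w,\quad\tau^2w\ \longrightarrow\ 0\qquad\text{in }L^2(\Omega\cap\mathcal V).\tag{3.4}$$
It remains to prevent $v$ from concentrating on $Z$.

Let $\Phi_s$ be the flow of $X$. It consists of $C^2$ diffeomorphisms that preserve $\Omega$, so it acts on $H^2_0(\Omega)$. Put
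$$T_s\varphi=\frac{\varphi\circ\Phi_s-\varphi\circ\Phi_{-s}}{2s}.$$
Since $\nabla\Phi_s=I+O(s)$ and $\nabla^2\Phi_s=O(s)$, the chain rule gives
$$\|\Delta T_sw-T_s\Delta w\|\le C\|w\|_{H^2(\Omega\cap\mathcal V)}$$
for small $s$. Write $(\Delta-\tau^2)w=F-mv$, where $F=f+\tau^2mw$ belongs to $H^1(\Omega\cap\mathcal V)$. Testing the equation for $\overline v$ with $T_sw\in H^2_0(\Omega)$, we get
$$\int\overline v\,T_s(mv)=\int\overline v\,T_sF-\langle\overline g,T_sw\rangle+O\big(\|w\|_{H^2(\Omega\cap\mathcal V)}\big),\tag{3.5}$$
uniformly in $s$ and $\tau$. Although $v$ is only in $L^2$, the real part of the left-hand side has a limit as $s\to0$. Indeed, a change of variables gives
$$\operatorname{Re}\int\overline v\,T_s(mv)=\int\operatorname{Re}\big(\overline v\;v\circ\Phi_s\big)\,\frac{m\circ\Phi_s-m\det\nabla\Phi_s}{2s}\ \longrightarrow\ \frac12\int(X\cdot\nabla m-m\operatorname{div}X)|v|^2.$$
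Furthermore $T_sF\to X\cdot\nabla F$ in $L^2$, and $T_sw$ is bounded in $H^1_0$ by $C\|w\|_{H^2(\Omega\cap\mathcal V)}$. We let $s\to0$ in (3.5) and use (3.2) and (3.4). As $\tau\to\infty$, this gives
$$\frac12\int(X\cdot\nabla m)|v|^2=\operatorname{Re}\int\overline v\,X\cdot\nabla F+o(1)=\tau^2\operatorname{Re}\int m\overline v\,X\cdot\nabla w+o(1).\tag{3.6}$$
In the last integral, substitute $m\overline v=\overline f-(\Delta-\tau^2q)\overline w$. The term containing $f$ contributes $O(1/\tau)$. For the other term, integration by parts gives, since $w\in H^2_0(\Omega)$,
$$2\operatorname{Re}\int(X\cdot\nabla w)(\Delta-\tau^2q)\overline w=\int|\nabla w|^2\operatorname{div}X-2\operatorname{Re}\int(\nabla X)\nabla w\cdot\nabla\overline w+\tau^2\int|w|^2\operatorname{div}(qX).$$
By (3.4), this is $o(\tau^{-2})$. So the left-hand side of (3.6) tends to zero. By (3.1), $v\to0$ in $L^2$ on a neighbourhood of $Z$ in $\Omega$.

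### 3.3 Jumps of the contrast

Let $x_0\in J$. There is a local $C^2$ diffeomorphism $y=\Psi(x)$, with $\Psi(x_0)=0$ and $\nabla\Psi(x_0)$ orthogonal, which maps the two parts of $\Omega$ to $H_+$ and $H_-$. In the variable $y$, the principal coefficients of the Laplacian are $\delta_{ij}+O(|y|)$ and its other coefficients are bounded. The volume element is $1+O(|y|)$, and $m=M+O(|y|)$. The weight $\omega$ is comparable to $r^{-\gamma}$ if $x_0\in J'$, and to $1$ otherwise.

Take $\chi$ supported in $\{|y|<\delta\}$, and put $\tilde U=(\tilde w,\tilde v)=(\chi U)\circ\Psi^{-1}$. For any $\kappa$, the pairs $(f,g)=L_\kappa U$ and $(\tilde f,\tilde g)=L^H_\kappa\tilde U$ satisfy
$$\begin{aligned}|\tilde f|&\le|\chi f|+C|y|\big(|\nabla^2\tilde w|+|\kappa\tilde w|+|\tilde v|\big)+C_\delta\big(|\nabla w|+|w|\big),\\ |\langle\tilde g,\varphi\rangle|&\le|\langle g,\chi\,\varphi\circ\Psi\rangle|+C\int|y||\tilde v|\big(|\nabla^2\varphi|+|\kappa\varphi|\big)+C_\delta\int_{|y|<\delta}|v|\big(|\nabla\varphi|+|\varphi|\big).\end{aligned}\tag{3.7}$$
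Take $\kappa=-\tau^2$. Apply Proposition 2.8 if $x_0\in J'$, and Proposition 2.4 otherwise. With (3.2), we obtain
$$\|\tilde U\|_{\tau,\omega}\le C\delta\|\tilde U\|_{\tau,\omega}+C_\delta/\tau,$$
where $C$ does not depend on $\delta$ or $\tau$. Fixing $\delta$ small gives $\|\chi U\|_{\tau,\omega}\to0$. This completes the proof of Proposition 3.1. ∎

### 3.4 Proof of Theorem 1.3

Fix $\tau$ as in Proposition 3.1. The operator $L_{-\tau^2}$, defined on those $U\in\mathcal X_\omega(\Omega)$ which it maps into $\mathcal Y$, is closed and bounded below. Its range is therefore closed, and it has a bounded left inverse $\mathcal R:\mathcal Y\to\mathcal X_\omega(\Omega)$.

We have $L_\kappa=L_{-\tau^2}+(\kappa+\tau^2)K$ with $K(w,v)=(qw,v)$. The operator $K:\mathcal X_\omega(\Omega)\to\mathcal Y$ is compact, by Rellich's theorem and by (2.2) near $J'$. If $U\in\mathcal X_\omega(\Omega)$ and $L_\kappa U=0$, then
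$$U=-(\kappa+\tau^2)\,\mathcal RKU.$$
Since $\mathcal RK$ is compact, the $\kappa$ for which a non-zero solution exists have no accumulation point in $\mathbb C$, and the spaces of solutions have finite dimension. It remains to choose $J'$ so that the eigenfunctions under consideration belong to $\mathcal X_\omega(\Omega)$.

*(i)* If (1.2) holds on all of $J$, take $J'=\emptyset$. Then $\mathcal X_\omega(\Omega)=H^2_0\times L^2$, and we are done. Otherwise $d=2$, and we let $J'$ be the set of points where (1.2) fails. Let $U\in H^2_0\times L^2$ solve $L_\kappa U=0$, and localize it at a point of $J'$ as in §3.3. In (3.7) we have $f=g=0$ and $|y|=r$. The difference $L^H_0\tilde U-L_\kappa^H\tilde U$ is of the same size as the last terms of (3.7). Since $\gamma<1$, inequality (2.2) shows that the right-hand side of (2.5) is finite for $\tilde U$. Lemma 2.6 gives $U\in\mathcal X_\omega(\Omega)$.

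*(ii)* Take $J'=J$, and let $L_\kappa(w,v)=0$ with $w\in H^2_0(\Omega)$ and $v\in H^1(\Omega)$. Because $J$ has codimension two and $\gamma<1$, multiplication by $\omega$ maps $H^1(\Omega)$ into $L^2(\Omega)$. So $\omega v$, $\omega w$ and $\omega\nabla w$ belong to $L^2$, and by the equation so does $\omega\Delta w$. For the same reason, $\omega^2$ is a Muckenhoupt $A_2$ weight. The Riesz transforms are bounded on $L^2$ with such a weight [9]. Extending $w$ by zero, we obtain $\omega\nabla^2w\in L^2$. Hence $(w,v)\in\mathcal X_\omega(\Omega)$. ∎

### 3.5 Explicit examples

**Example 3.2 (Smooth media).** Let $\partial\Omega$ be smooth, and let $q_0\in C^\infty(\overline\Omega)$ be positive. If $c>0$ is not a critical value of $q_0|_{\partial\Omega}$, then $q=q_0/c$ is admissible with $J=\emptyset$. By Sard's theorem, the excluded values of $c$ form a compact set of measure zero. The condition that $1$ be a regular value of $q|_{\partial\Omega}$ is open in $C^1(\overline\Omega)$. So $\mathscr S_{\rm TE}$ is discrete for every $q$ in an explicit open and dense set of positive $C^1$ functions. One instance is $q=1+x_1/2$ in the unit ball.

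**Example 3.3 (A diffeomorphism that moves the boundary).** The image of the background under a diffeomorphism of $\overline\Omega$ that fixes $\partial\Omega$ pointwise is non-scattering at every frequency [8, Lemma 3.1]. In the unit disk, take instead the inverse of $z\mapsto(z-a)/(1-az)$, with $0<a<1$. The image is the isotropic medium $q=(1-a^2)^2|1-az|^{-4}$. On the circle, $q-1$ has two simple zeros, at $\operatorname{Re}z=a$. Hence $\mathscr S_{\rm TE}$ is discrete.

**Example 3.4 (Two homogeneous materials).** Cut a smooth planar domain by a smooth arc transversal to the boundary. Fill the two parts with arbitrary constant indices $q_+>1>q_->0$. Then $\mathscr S_{\rm TE}$ is discrete, including in the configurations of [7] where the Fredholm property fails. For a ball of $\mathbb R^3$ made of two homogeneous hemispheres with such indices, $\mathscr S^1_{\rm TE}$ and $\mathscr S_{\rm NS}$ are always discrete. So is $\mathscr S_{\rm TE}$ when
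$$\frac{\pi-2}{\pi+2}<\frac{q_+-1}{1-q_-}<\frac{\pi+2}{\pi-2}.$$

## Appendix

We prove Lemma 2.5. The function $\Lambda$ is even, and real on the real axis. For $|\operatorname{Re}z|\le1$ and $\operatorname{Im}z\to+\infty$, we have, uniformly on compact sets of parameters,
$$\Lambda(z)=\tfrac14\mu(1-\mu)e^{-2\pi iz}\,(1+o(1)).\tag{A.1}$$
Direct computation gives
$$\Lambda(\tfrac12)=\big(\mu-\cos^2\tfrac\alpha2\big)^2,\qquad\Lambda'(\tfrac12)=\sin\alpha\,\big(\mu\alpha+(1-\mu)\beta-\sin\alpha\big),$$
$$\operatorname{Im}\Lambda(\tfrac12+i\xi)=\tfrac12\sin\alpha\,\big(\mu\sinh2\alpha\xi+(1-\mu)\sinh2\beta\xi-2\xi\sin\alpha\big).$$
Both $\alpha$ and $\beta$ exceed $\sin\alpha$. So $\Lambda'(1/2)>0$, and $\operatorname{Im}\Lambda(1/2+i\xi)$ has the strict sign of $\xi$.

Suppose the first claim is false. Then there are convergent parameters, with functions $\Lambda_n$, and zeros $z_n$ of $\Lambda_n$ whose real parts decrease strictly to $1/2$. The $z_n$ are bounded by (A.1). The only possible zero on the line $\operatorname{Re}z=1/2$ is $1/2$, so $z_n\to1/2$. For large $n$, we have $\operatorname{Re}\Lambda_n'>0$ on a fixed disk centred at $1/2$, so $\Lambda_n$ is injective there. As $\overline{z_n}$ is also a zero, $z_n$ is real. But then $\Lambda_n(z_n)>\Lambda_n(1/2)\ge0$, a contradiction.

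For the second claim, note that
$$\Lambda(z)=bz^2+O(z^4),\qquad b=\big(\mu\alpha-(1-\mu)\beta\big)^2-\sin^2\alpha,$$
and that (1.2) is equivalent to $b<0$. Assume therefore that $b\ge0$.

We first check that $\Lambda(1/2)>0$. Otherwise $\mu=\cos^2(\alpha/2)$, and $\mu\alpha-(1-\mu)\beta$ equals $\ell(\alpha):=\alpha-\frac\pi2+\frac\pi2\cos\alpha$. On $[0,\pi/2]$ the function $\ell$ is concave and vanishes at both ends, so $\ell\ge0$. On the same interval, $\sin\alpha-\ell(\alpha)$ vanishes at $0$ and is strictly increasing. Since $\ell(\pi-\alpha)=-\ell(\alpha)$, we get $|\ell(\alpha)|<\sin\alpha$ on $(0,\pi)$. This contradicts $b\ge0$.

We now count the zeros in the rectangle $|\operatorname{Re}z|\le1/2$, $|\operatorname{Im}z|\le T$, for large $T$. From $1/2$ to $1/2+iT$, the function $\Lambda$ starts positive and stays in the upper half-plane. By (A.1), its argument increases by $\pi+o(1)$. From $1/2+iT$ to $iT$, it increases by another $\pi+o(1)$. By symmetry the total variation is $8\pi$, so there are exactly four zeros.

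If $b=0$, all four are at the origin. If $b>0$, the origin is a double zero. Moreover $\Lambda(i\xi)$ is then negative for small $\xi>0$ and positive for large $\xi$, so the two remaining zeros are purely imaginary. In both cases there is no zero with $0<\operatorname{Re}z\le1/2$. Together with the first claim, this proves the lemma. ∎
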